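\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Rationally Connected Threefolds and\\ the Instability of Fujiki's Class $\cC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every rationally connected threefold is birational to a Moishezon manifold
with arbitrarily small deformations that carry no non-zero closed positive
$(1,1)$-current. These deformations are not bimeromorphic to K\"ahler
manifolds, and contain no hypersurfaces. Rational manifolds with the same
property exist in every dimension $n\geq 3$.
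\end{abstract}

By the stability theorem of Kodaira and Spencer \cite{KS}, the K\"ahler
condition is open in families of compact complex manifolds. Campana
\cite{Ca} and LeBrun and Poon \cite{LP} showed that openness fails for
Fujiki's class $\cC$ of compact manifolds bimeromorphic to K\"ahler
manifolds \cite{Fu}. Their examples are LeBrun's Moishezon twistor spaces
\cite{Le}, which are rational threefolds with small deformations of
algebraic dimension $0$. Deformations of twistor spaces and closely related
threefolds have been studied in detail \cite{DF,Hon,KrS}, and these examples
remain the standard reference for the phenomenon \cite{KoM}. All the
counterexamples we have found in the literature come from twistor spaces.
This leaves open the question of which bimeromorphic classes contain such
an unstable manifold.

In this article we show that the class of \emph{every} rationally connected
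threefold does. This includes all Fano threefolds and all conic bundles over
rational surfaces. The nearby fibers are also further from class $\cC$ than
those of \cite{LP}, which all contain divisors. Ours carry no non-zero closed
positive $(1,1)$-current whatever. We obtain the same conclusion for certain
rational manifolds in each dimension $n\geq3$. Finally, a partial converse
shows that ``rationally connected'' cannot be weakened to ``uniruled''. We do
not prove the full converse; see the closing remarks.

The proof has three steps. We first modify the threefold so that it contains
rational curves with very negative normal bundles.\footnote{The modification
blows up a curve on a quadric surface and then contracts the quadric along a
ruling. This device is known from the Moishezon threefolds described in
\cite[5.3.14]{KoF}, which are credited there to Hironaka and Fujiki.
Contractions of the same kind occur in \cite{Le}.} We then deform it so that
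these curves disappear in a sufficiently general way. Lastly, a maximum
principle shows that a limit of currents on the nearby fibers must have large
Lelong numbers along these curves, larger than the central fiber allows. The
plan of forcing vanishing along negative curves and then testing it on a moving
curve goes back to \cite{LP}, where it is carried out on a divisor.

\bigskip

Throughout, a \emph{current} means a closed positive $(1,1)$-current, and
$dd^c=\frac{i}{\pi}\partial\bar\partial$. We write $T\cdot C$ for the value
of the cohomology class of $T$ on a curve $C$, and $\nu(T,B)$ for the generic
Lelong number of $T$ along a subvariety $B$. We use \cite{De} for standard
facts about currents. A \emph{family} is a proper holomorphic submersion onto
a disk $\Delta\ni0$, which we shrink whenever convenient.

A smooth rational curve is \emph{free} if its normal bundle is globally
generated. In a projective manifold, a general deformation of a free curve
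avoids any given subvariety of codimension $2$. If the normal bundle $N$ is
ample, the same holds away from $p$ for the deformations through a given
point $p$ of the curve \cite[II.3.7]{KoR}. Moreover, since
$H^1(N(-2p))=0$, the tangent lines of these deformations fill an open subset
of the projectivized tangent space at $p$.

\begin{lemma}\label{free}
Let $L$ be a free curve in a projective manifold $Y$. Then $T\cdot L\geq0$
for every current $T$. If $N_L$ is ample, there is a non-empty Zariski-open
set $\Omega\subset Y$ on which every current with $T\cdot L=0$ vanishes.
\end{lemma}

\begin{proof}
Consider the open part of the Hilbert scheme which parametrizes smooth
rational curves with globally generated (respectively, ample) normal bundle.
Let $H$ be its component containing $L$, and let $u:U\to H$ be the universal
curve. Then $H$ is smooth and the evaluation map $q:U\to Y$ is a submersion.
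For almost every $h\in H$, the current $T$ restricts on the curve $L_h$ to a
positive measure of mass $T\cdot L$. This proves the first claim.

For the second, put $\Omega=q(U)$ and let $y\in L_h$. Choose a compactly
supported top-degree form $\eta\geq0$ on $H$ which is positive near $h$.
If $T\cdot L=0$, Fubini's theorem gives $\int_YT\wedge q_*u^*\eta=0$. The
smooth form $q_*u^*\eta$ is semi-positive. It is strictly positive at $y$,
because the tangent lines of the nearby curves through $y$ span $T_yY$.
Hence $T=0$ near $y$.
\end{proof}

The role of twistor lines will be played by the following curves.

\begin{definition}
A smooth rational curve in a threefold is \emph{balanced of degree $a$} if its
normal bundle is $\cO(a)\oplus\cO(a)$ and $a\geq3$.
\end{definition}

We produce such curves by blowing up, as Ionescu and Naie \cite{IN} do for
quasi-lines. Let $R$ be a smooth rational curve, and blow up a smooth curve
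$A$ which meets $R$ at just one point $p$, with a different tangent line.
The normal bundle of the proper transform of $R$ is then the sheaf of sections
of $N_R$ whose value at $p$ lies in the image of $T_pA$. For a general
direction $T_pA$, the effect on $N_R$ is therefore
\begin{equation}\label{elem}
\cO(a)\oplus\cO(b)\ \leadsto\ \cO(a)\oplus\cO(b-1)\qquad(a\leq b).
\end{equation}

\begin{lemma}\label{two}
Every rationally connected projective threefold is birational to a smooth
projective threefold $Y$ containing balanced curves $L$ and $L'$ such that the
only current with $T\cdot L=T\cdot L'=0$ is $T=0$.
\end{lemma}

\begin{proof}
Suppose we are given finitely many prime divisors on a smooth rationally
connected threefold. There is a map from $\CP_1$ whose image meets each of
them without lying in any, and along which the tangent bundle is ample
\cite[IV.3.9]{KoR}. Compose it with a triple cover of $\CP_1$ and take a
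general deformation. By \cite[II.3.14]{KoR}, this is an embedded curve $R$.
Its normal bundle is $\cO(a)\oplus\cO(b)$ with $3\leq a\leq b$. Now apply
(\ref{elem}) $b-a$ times, always choosing $p$ outside the given divisors and
the earlier exceptional divisors. We obtain a balanced curve whose
intersection number is positive with the proper transform of each given
divisor, and with each exceptional divisor.

Carry this out first with no divisors, obtaining a balanced curve $L$ in a
threefold $Y^\circ$. Let $\Omega\subset Y^\circ$ be as in Lemma \ref{free}.
Carry it out again with the divisorial components of $Y^\circ\setminus\Omega$,
obtaining $L'\subset Y$. After a small deformation, $L$ lies in the locus
where $Y\to Y^\circ$ is an isomorphism.

If $T$ is a current on $Y$ with $T\cdot L=0$, its direct image on $Y^\circ$
vanishes on $\Omega$. By the support theorem, $T$ is then a non-negative
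combination of prime divisors, each of which has positive degree on $L'$.
So $T\cdot L'=0$ forces $T=0$.
\end{proof}

\begin{lemma}\label{secant}
Let $L$ be a balanced curve of degree $a$ in a smooth projective threefold
$Y$, and let $\Sigma\subset Y$ be a finite union of curves. There are small
deformations $Q,L_0,\ldots,L_a$ of $L$, all disjoint from $\Sigma$, such that
\begin{itemize}
\item the $L_i$ are balanced and pairwise disjoint;
\item $Q$ meets each $L_i$ at one point, with a different tangent line; and
\item the proper transform of $Q$ in the blow-up of $Y$ along $\bigcup L_i$
is free.
\end{itemize}
\end{lemma}

\begin{proof}
Being balanced is an open condition. Choose a balanced $Q$ disjoint from
$\Sigma$, and distinct points $p_0,\ldots,p_a\in Q$. Inductively, let $L_i$ be
a general small deformation of $Q$ through $p_i$. It meets
$\Sigma\cup Q\cup L_0\cup\cdots\cup L_{i-1}$ only at $p_i$, and its tangent
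line there is general. By (\ref{elem}), each blow-up lowers the larger of the
two degrees of $N_Q$ by one. Since $a+1\leq2a$, both stay non-negative.
\end{proof}

We can now construct the central fiber. Let $Y,L,L'$ be as in Lemma \ref{two},
with $L$ and $L'$ of degrees $a$ and $a'$. Applying Lemma \ref{secant} to $L$
and then to $L'$, we get curves $Q,\ L_i\ (i\in I)$ and $Q',\ L_i\ (i\in I')$,
where all the $L_i$ are pairwise disjoint. Write $a_i=a$ for $i\in I$ and
$a_i=a'$ for $i\in I'$. Fix integers $s$ and $m$ with
\[
s\geq h^2(Y,TY),\qquad m=4s>\max(a,a')+2 .
\]

Let $Y_1$ be the blow-up of $Y$ along all the $L_i$. The exceptional divisor
$\bar S_i$ over $L_i$ is $\CP_1\times\CP_1$. Let $C_i$ be a fiber of
$\bar S_i\to L_i$, and let $\ell_i$ be a line of the other ruling. Then
$\bar S_i\cdot C_i=-1$ and $\bar S_i\cdot\ell_i=a_i$. Choose a smooth curve
$\Gamma_i\subset\bar S_i$ with
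\[
\Gamma_i\cdot\ell_i=a_i+1,\qquad\Gamma_i\cdot C_i=m-1 ,
\]
and let $W$ be the blow-up of $Y_1$ along all the $\Gamma_i$. Denote the new
exceptional divisors by $E_i$, their fibers by $e_i$, and the proper transform
of $\bar S_i$ by $S_i\cong\bar S_i$. Regarding $\ell_i$ and $C_i$ as curves in
$S_i$, we have the following intersection numbers in $W$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\ell_i&C_i&e_i\\ \hline
S_i&-1&-m&1\\
E_i&a_i+1&m-1&-1
\end{array}
\end{equation}
Since $S_i\cdot\ell_i=-1$, the criterion of Fujiki and Nakano \cite{FN} allows
us to contract each $S_i$ along the ruling $\ell_i$. We obtain a map
\[
\pi:W\to X
\]
onto a Moishezon manifold birational to $Y$. This map is the blow-up of $X$
along the disjoint smooth rational curves $B_i=\pi(C_i)$, and
\[
N_{B_i}\cong\cO(-m)\oplus\cO(-m).
\]

\begin{proposition}\label{zero}
Let $T$ be a current on $X$ such that $T\cdot B_i+3s\,\nu(T,B_i)\geq0$ for all
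$i\in I\cup I'$. Then $T=0$.
\end{proposition}

\begin{proof}
Deform $L$ off all the centers of blow-up, and deform the free proper transform
of $Q$ off the remaining centers. We may then regard $L$ and $Q$ as free curves
in $W$, with $S_i\cdot Q=1$ for $i\in I$. In $H_2(W,\mathbb Q)$ we have
\[
L=\ell_i+aC_i+(am+1)e_i\quad(i\in I),\qquad
Q=L-\sum_{i\in I}\bigl(C_i+(m-1)e_i\bigr).
\]
Indeed, the two sides of each equation have the same image in $Y$, and by
(\ref{table}) they have the same intersection number with every exceptional
divisor. Eliminate the $e_i$ and apply $\pi$, recalling that $|I|=a+1$. This
gives
\begin{equation}\label{rel}
(am+1)\,Q+(m-a-2)\,L+(a+1)\sum_{i\in I}B_i=0\quad\mbox{in }H_2(X,\mathbb Q).
\end{equation}

Put $\nu_i=\nu(T,B_i)$. The current $\pi^*T-\sum_{i\in I}\nu_i[S_i]$ is
positive, so Lemma \ref{free} gives $T\cdot Q\geq\sum_{i\in I}\nu_i$.
Evaluating $T$ on (\ref{rel}) and using the hypothesis, we find
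\[
0\ \geq\ \bigl((a-3)s+1\bigr)\sum_{i\in I}\nu_i+(m-a-2)\,T\cdot L .
\]
Both coefficients are positive and $T\cdot L\geq0$. Hence $T\cdot L=0$, and
$\nu_i=0$ for $i\in I$. The same argument applies to $L'$ and $I'$.

By Lemma \ref{two}, the direct image of $\pi^*T$ on $Y$ is zero. Therefore
$T=\sum c_i[\pi(E_i)]$ with $c_i\geq0$. But $\pi(E_i)$ contains $B_i$, so
$c_i\leq\nu_i=0$.
\end{proof}

We next need a measure of how thoroughly a deformation destroys a curve.

\begin{definition}
Let $B$ be a smooth rational curve in a compact threefold $X_0$. Let
$\cX\to\Delta$ be a family with central fiber $X_0$ which is trivialized modulo
$t^r$ for some $r\geq1$, and let $v\in H^1(X_0,TX_0)$ be its Kodaira--Spencer
class modulo $t^{r+1}$. The image of $v$ in $H^1(B,N_B)$ defines an extension
\begin{equation}\label{ext}
0\to N_B\to\hat N\to\cO_B\to0 .
\end{equation}
The family has \emph{index $\leq k$ along $B$} if
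$\hat N\cong\bigoplus_{j=1}^3\cO(-k_j)$ with all $k_j\leq k$.
\end{definition}

Along $B_i$, the split extension has index $m$, whereas the smallest
conceivable index is $2m/3$. The deformations of $X$ may be obstructed, but we
can always reach $3m/4$.

\begin{proposition}\label{deform}
There is a family with central fiber $X$ which has index $\leq3s$ along every
$B_i$.
\end{proposition}

\begin{proof}
For the blow-up $\tilde V\to V$ of a threefold along a smooth curve $A$, the
direct image of $T\tilde V$ is the kernel of $TV\to N_A$, and the higher direct
images vanish. So there is an exact sequence
\begin{equation}\label{blow}
H^1(V,TV)\to H^1(A,N_A)\to H^2(\tilde V,T\tilde V)\to H^2(V,TV)\to0 .
\end{equation}
Clearly $H^1(N_{L_i})=0$. We claim that $H^1(N_{\Gamma_i})=0$ as well. Dropping
the index, $N_\Gamma$ is an extension of $\cO_\Gamma(\bar S)$ by
$\cO_\Gamma(\Gamma)$. The latter has no $H^1$, because
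$H^1(\cO_{\bar S}(\Gamma))=H^2(\cO_{\bar S})=0$. The former is the quotient of
$\cO_{\bar S}(\bar S)$ by $\cO_{\bar S}(\bar S-\Gamma)$. Each of these two line
bundles has degree $-1$ on one of the rulings, and so has no cohomology. This
proves the claim, and (\ref{blow}) now gives
\[
h^2(W,TW)=h^2(Y,TY)\leq s .
\]

Let $\sigma:H^1(X,TX)\to G:=\bigoplus_iH^1(N_{B_i})$ be the restriction map.
Applied to $\pi$, the sequence (\ref{blow}) shows that
\[
\dim\operatorname{coker}\sigma+h^2(X,TX)\leq s .
\]
The base of the Kuranishi family of $X$ is cut out by $h^2(X,TX)$ equations in
a neighborhood of $0$ in $H^1(X,TX)$ \cite{Ku}. Its tangent cone $K$ at $0$
therefore has codimension at most $h^2(X,TX)$. Thus the constructible set
$\sigma(K)$ has codimension at most $s$ in $G$.

Call a class $(\xi_1,\xi_2)\in H^1(\cO(-4s))^{\oplus2}$ \emph{bad} if the
corresponding bundle $\hat N$ has a summand of degree $<-3s$. This means that
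$H^1(\hat N(3s-1))\neq0$, or equivalently that the connecting map
\[
H^0(\cO(3s-1))\to H^1(\cO(-s-1))^{\oplus2}
\]
is not onto. By Serre duality, this happens exactly when some non-zero pair
$(p_1,p_2)\in H^0(\cO(s-1))^{\oplus2}$ satisfies
\[
p_1\xi_1+p_2\xi_2=0\quad\mbox{in }H^1(\cO(-3s-1))\cong\mathbb C^{3s}.
\]
Multiplication by a non-zero polynomial is surjective on $H^1$, so each pair
imposes $3s$ independent linear conditions on $(\xi_1,\xi_2)$. Up to scale, the
pairs form a $\CP_{2s-1}$. The bad classes thus form an algebraic set of
codimension at least $s+1$.

It follows that there is a $v\in K$ such that no component of $\sigma(v)$ is
bad. In particular $v\neq0$. Blow up the origin of $H^1(X,TX)$. The proper
transform of the Kuranishi base passes through the point $[v]$, so it contains
a parametrized disk through $[v]$ which does not lie in the exceptional
divisor. After rescaling the parameter, the image of this disk is an arc
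$t\mapsto t^rv+O(t^{r+1})$ in the Kuranishi base. The family over this arc has
the required property.
\end{proof}

We now turn to currents on the nearby fibers. The first step is a routine
compactness statement.

\begin{lemma}\label{limit}
Let $\cM\to\Delta$ be a family of connected manifolds with
$H^1(M_0,\cO)=H^2(M_0,\cO)=0$. Suppose that $M_t$ carries a non-zero current
for arbitrarily small $t\neq0$. Then there exist
\begin{itemize}
\item a sequence $t_\mu\to0$ with $t_\mu\neq0$;
\item smooth closed real $(1,1)$-forms $\theta_\mu$ on $\cM$, converging
locally uniformly to such a form $\theta$; and
\item quasi-plurisubharmonic functions $\varphi_\mu\leq0$ on $M_{t_\mu}$ with
$\theta_\mu+dd^c\varphi_\mu\geq0$,
\end{itemize}
such that the $\varphi_\mu$ converge in $L^1_{\rm loc}$, in product charts, to
a function $\varphi$ on $M_0$, and $T=\theta|_{M_0}+dd^c\varphi$ is a non-zero
current.
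\end{lemma}

\begin{proof}
By semi-continuity, we may assume that $H^1(\cO)$ and $H^2(\cO)$ vanish on all
the fibers, and hence on $\cM$. So there are curvature forms
$\alpha_1,\ldots,\alpha_b$ of line bundles on $\cM$ whose classes are a basis of
$H^2(M_t,\mathbb R)$ for every $t$. Since $H^1(M_t,\cO)=0$, any current on $M_t$
can be written as $\sum x_j\alpha_j+dd^c\varphi$ with $\sup\varphi=0$. If
$x=0$, then $\varphi$ is constant and the current is zero. We may therefore
scale the given currents so that $|x|=1$, and pass to a sequence along which
$x$ converges.

In each of finitely many product charts, the potentials become
plurisubharmonic on adding a fixed smooth function. As their suprema are $0$ and
the fibers are connected, a subsequence converges in $L^1_{\rm loc}$ in all the
charts \cite[Theorem 3.2.12]{Hoe}. The limit current is non-zero because its
cohomology class is non-zero.
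\end{proof}

Any current $T$ on $X$ satisfies $T\cdot B_i+m\,\nu(T,B_i)\geq0$. The next
result improves this inequality for limits of currents on the nearby fibers,
and is the key to our argument.

\begin{proposition}\label{max}
Let $\cX\to\Delta$ be a family of threefolds which has index $\leq k$ along a
curve $B\subset X_0$, where $k>0$. Let $T$ be a current on $X_0$ which arises
as a limit as in Lemma \ref{limit}. Then
\[
T\cdot B+k\,\nu(T,B)\geq0 .
\]
\end{proposition}

\begin{proof}
Put $\delta=T\cdot B$. It suffices to show that $\nu(T,B)\geq\lambda$ whenever
$\lambda>0$ and $\delta+k\lambda<0$. We do this by comparing the $\varphi_\mu$
with a barrier function.

Let $\cJ\subset\cO_\cX$ be the ideal of
$B\times\operatorname{Spec}\mathbb C[t]/(t^r)$. Cover $B$ by finitely many
charts $(z,w_1,w_2,t)$ on $\cX$ which are compatible with the trivialization
modulo $t^r$, and in which $\cJ=(w_1,w_2,t^r)$. We take $z|_B$ to be a standard
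affine coordinate on $\CP_1$. The changes of coordinates have the form
\[
w'=A(z)w+t^r\beta(z)\quad\mbox{modulo }(w_1,w_2,t)\,\cJ ,
\]
where $\beta$ is a cocycle representing the image of $v$ in $H^1(N_B)$. Thus
$\cJ\otimes\cO_B$ is the dual of the bundle $\hat N$ of (\ref{ext}).

Give $\hat N=\bigoplus\cO(-k_j)$ the sum of the standard metrics. In each
chart we can then choose generators $V=(V_1,V_2,V_3)$ of $\cJ$ in terms of
which this metric is $\sum_j(1+|z|^2)^{k_j}|V_j|^2$. Patch these expressions by
a partition of unity to obtain a function $\rho^2$ near $B$ in $\cX$. In each
chart, $\rho^2$ is a positive Hermitian form in $V$ with smooth coefficients,
which along $B$ is the metric of $\hat N$. Consequently $\rho$ is comparable to
$|w|+|t|^r$, and
\[
\log\rho(x)=\log|V(x)|+F\bigl(x,[V(x)]\bigr),
\]
where $F$ is smooth on the product of the chart with $\CP_2$, and
\begin{equation}\label{F}
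F\big|_{B\times\CP_2}=\frac12\log\frac{\sum_j(1+|z|^2)^{k_j}|V_j|^2}{|V|^2}.
\end{equation}

Let $\omega=\frac12dd^c\log(1+|z|^2)$, and choose a smooth function $g$ on
$\cX$ with $(\theta+dd^cg)|_B=\delta\omega$. Set $\gamma=1/(2r)$. Our barrier is
\[
\psi=g+\lambda\log\rho-\rho^\gamma .
\]
\emph{We claim that there is an $\varepsilon>0$ such that, for large $\mu$, the
restriction of $\theta_\mu+dd^c\psi$ to $X_{t_\mu}$ has a negative eigenvalue at
every point $p$ where $\rho\leq\varepsilon$.}

The group $SU(2)$ acts isometrically on $(B,\omega)$ and on $\hat N$. After
applying a rotation to $z$ and multiplying the $V_j$ by the corresponding
holomorphic factors, we may thus assume that $z(p)=0$. These changes range over
a compact set, so all the error terms below are uniform in $p$ and $\mu$. The
distance from $p$ to the origin of the chart is $O(\rho^{1/r})=O(\rho^{2\gamma})$.

Since $t_\mu\neq0$, the map $[V]$ into $\CP_2$ is holomorphic near $p$ on the
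threefold $X_{t_\mu}$. Its differential at $p$ must kill some vector
$\xi\neq0$. Thus $dV(\xi)=\kappa V(p)$ for some $\kappa\in\mathbb C$. Put
$\zeta=dz(\xi)$. The $w_j$ are combinations of the $V_j$ with holomorphic
coefficients, so $|dw(\xi)|\leq C\rho\,(|\xi|+|\kappa|)$. For small $\rho$ this
implies $|dw(\xi)|\leq C'\rho\,(|\zeta|+|\kappa|)$. We may therefore normalize
$\xi$ so that
\[
|\zeta|^2+|\kappa|^2=1,\qquad\xi=\zeta\,\partial/\partial z+O(\rho).
\]

Regard real $(1,1)$-forms as Hermitian forms, scaled so that
$\omega(\partial/\partial z)=1$ at $z=0$. By the choice of $\xi$, we have
$dd^c\log|V|(\xi)=0$ and $\partial\log|V|(\xi)=\kappa/2$. The holomorphic map
$x\mapsto(x,[V(x)])$ sends $\xi$ to $(\xi,0)$. For fixed $[V]$, the function
(\ref{F}) is $\frac12k'|z|^2+O(|z|^4)$, where
$k'=\sum k_j|V_j|^2/|V|^2\leq k$. It follows that
\[
dd^c\log\rho\,(\xi)=k'|\zeta|^2+O(\rho^{2\gamma}),\qquad
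\partial\log\rho\,(\xi)=\kappa/2+O(\rho^{2\gamma}).
\]
Also $(\theta_\mu+dd^cg)(\xi)=(\delta+o(1))|\zeta|^2+O(\rho^{2\gamma})$, where
$o(1)$ refers to $\mu\to\infty$. Now
\[
dd^c(\lambda\log\rho-\rho^\gamma)(\xi)
=(\lambda-\gamma\rho^\gamma)\,dd^c\log\rho\,(\xi)
-2\gamma^2\rho^\gamma\,|\partial\log\rho\,(\xi)|^2 ,
\]
and so, for small $\rho$,
\[
(\theta_\mu+dd^c\psi)(\xi)\leq(\delta+k\lambda+o(1))\,|\zeta|^2
-\tfrac12\gamma^2\rho^\gamma|\kappa|^2+O(\rho^{2\gamma}).
\]
Since $\delta+k\lambda<0$, the right side is at most
$-\frac12\gamma^2\rho^\gamma+O(\rho^{2\gamma})$ when $\mu$ is large and $\rho$
is small. This proves the claim.

The function $\varphi_\mu-\psi$ is upper semi-continuous on the compact set
$X_{t_\mu}\cap\{\rho\leq\varepsilon\}$. By the claim, each point with
$\rho<\varepsilon$ is the center of a holomorphic disk on which this function
is strictly subharmonic or identically $-\infty$. Its maximum is therefore
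attained where $\rho=\varepsilon$. There $\varphi_\mu\leq0$, and $\psi$ is
bounded independently of $\mu$. Hence
\[
\varphi_\mu\leq\lambda\log\rho+C\quad\mbox{on }X_{t_\mu}\cap\{\rho\leq\varepsilon\},
\]
with $C$ independent of $\mu$. In the limit,
$\varphi\leq\lambda\log|w|+C'$ near $B$ in $X_0$. Thus
$\nu(T,B)\geq\lambda$.
\end{proof}

The three propositions combine to give our main result.

\begin{theorem}\label{main}
For every rationally connected projective threefold $Y$ there is a holomorphic
family $\cX\to\Delta$ of compact complex manifolds such that
\begin{itemize}
\item $X_0$ is a Moishezon manifold birational to $Y$; and
\item for every $t\neq0$, the only closed positive $(1,1)$-current on $X_t$ is
zero.
\end{itemize}
In particular, for every $t\neq0$, the manifold $X_t$ contains no compact
hypersurface, has algebraic dimension $0$, and is not of class $\cC$.
\end{theorem}

\begin{proof}
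Replace $Y$ by the model of Lemma \ref{two}, construct $X$ as above, and take
the family of Proposition \ref{deform}. We have $H^j(X,\cO)=H^j(Y,\cO)=0$ for
$j>0$. Suppose that $X_t$ carried a non-zero current for arbitrarily small
$t\neq0$. Lemma \ref{limit} would then give a non-zero limit $T$ on $X$. By
Proposition \ref{max}, it would satisfy $T\cdot B_i+3s\,\nu(T,B_i)\geq0$ for
all $i$, contradicting Proposition \ref{zero}. So the second assertion holds
after shrinking $\Delta$.

A hypersurface defines a non-zero current, and a non-constant meromorphic
function has a hypersurface of poles. A manifold of class $\cC$ carries the
direct image of a K\"ahler form on a modification, which is also a non-zero
current.
\end{proof}

Taking products with a projective manifold gives unstable manifolds in higher
dimensions, but their deformations have many meromorphic functions. To keep the
full conclusion, we use non-trivial projective bundles instead.

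\begin{theorem}\label{alldim}
For every $n\geq3$ there is a holomorphic family $\cM\to\Delta$ of compact
complex $n$-manifolds such that $M_0$ is bimeromorphic to $\CP_n$, while for
every $t\neq0$ the only closed positive $(1,1)$-current on $M_t$ is zero.
\end{theorem}

\begin{proof}
If two compact manifolds carry no non-zero current, then neither does their
product. Indeed, a current on the product restricts to zero on almost every
slice in either direction, so its total mass is zero. By Theorem \ref{main},
it therefore remains to treat $n=4$ and $n=5$.

Let $Y=\CP_3$. For $n=5$ let $\cE=TY$. For $n=4$ let $\cE\subset TY$ be the
contact distribution, so that $\cE(-1)$ is a null-correlation bundle
\cite{OSS}. In both cases $H^2(Y,\operatorname{End}\cE)=0$, as follows from the
Euler sequence and, for $n=4$, the sequence $0\to\cE\to TY\to\cO(2)\to0$.

A twisted cubic $L$ is balanced of degree $5$. If it is general, then
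$\cE|_L\cong\cO(d)^{\oplus(n-2)}$ with $d=n-1$. For $n=5$ this comes from the
Euler sequence. For $n=4$ it follows by smoothing a chain of three general
lines, on each of which $\cE(-1)$ is trivial. Construct $X$ and $\cX$ as before,
with $L'=L$, taking all deformations of $L$ small enough to preserve this
splitting.

The pull-back of $\cE$ to $W$, twisted by $\cO(d\sum S_i)$, is trivial on the
fibers of $\pi$. It is therefore the pull-back of a vector bundle $\cE_0$ on $X$
\cite{Is}. Since
$H^2(X,\operatorname{End}\cE_0)=H^2(Y,\operatorname{End}\cE)=0$, this bundle
extends to $\cX$ after shrinking $\Delta$. Let $\cM\to\cX$ be the bundle of
lines in the extension. Then $M_0$ is bimeromorphic to $\CP_n$. It suffices to
show that any limit current $T$ on $M_0$, as in Lemma \ref{limit}, must vanish.

The projective bundle is trivial over each of $L$, $Q$, $Q'$ and $B_i$. Denote
constant sections over these curves by $\tilde L$, $\tilde Q$, $\tilde Q'$ and
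$\tilde B_i$, and put $\nu_i=\nu(T,B_i\times\CP_{n-3})$. The proof of
Proposition \ref{max} applies with the following changes. We pull $\rho$ back
to $\cM$. We choose $g$ so that $\theta+dd^cg$ restricts on
$B_i\times\CP_{n-3}$ to a linear combination of the two Fubini--Study forms.
We replace $\xi$ by its horizontal lift in a local trivialization of
$\cM\to\cX$ which extends the trivialization over $B_i$. The estimates are
then unchanged, and give $T\cdot\tilde B_i+3s\nu_i\geq0$.

Constant sections have degree zero on the relative canonical bundle, so the
relation (\ref{rel}) and its analogue for $I'$ lift to them. Moreover
$\tilde L$, $\tilde Q$ and $\tilde Q'$ are free in $M_0\times_XW$. As in
Proposition \ref{zero}, we deduce that $T\cdot\tilde L=0$ and that all the
$\nu_i$ vanish.

The bundle of lines in $\cE$ is the flag manifold of pairs consisting of a
point of $\CP_3$ and a line through it, the line being isotropic if $n=4$.
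Since this manifold is homogeneous, the class of any current on it is nef. Such
a class is a non-negative combination of ample classes pulled back by the two
projections. Neither projection contracts $\tilde L$, because $L$ is not
contained in a line. So the direct image of $T$ on the flag manifold is zero.
Thus $T$ is a non-negative combination of the inverse images of the divisors
$\pi(E_i)$, and $\nu_i=0$ forces $T=0$.
\end{proof}

Some hypothesis on $Y$ is needed in Theorem \ref{main}. This is shown by the
following consequence of theorems of Horikawa and Koll\'ar.

\begin{proposition}\label{conv}
Let $X_0$ be a smooth Moishezon threefold. Suppose that it has a dominant
meromorphic map $f$, with rationally connected general fiber, to a projective
manifold $R$ of positive dimension which contains no rational curves. Then in
any family $\cX\to\Delta$ with central fiber $X_0$, the fibers near $X_0$ are
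of class $\cC$.
\end{proposition}

\begin{proof}
Since $R$ contains no rational curves, $f$ is holomorphic. Applying
\cite[Theorem 7.1]{KoH} to a projective modification of $X_0$, we get
$f_*\cO=\cO_R$ and $R^jf_*\cO=0$ for $j>0$. Under these conditions $f$ extends
to a family of maps $f_t:X_t\to R_t$, where $R_t$ is a deformation of $R$
\cite[\S8]{Hor}. By \cite{KS}, the $R_t$ are K\"ahler.

Let $P$ be a general fiber of $f$. There is a line bundle $A$ on $\cX$ such
that $H^1(P,A)=0$ and the sections of $A|_P$ define a generically finite map.
If $\dim P\leq1$, take the anti-canonical bundle. If $\dim P=2$, then $P$ is a
rational surface and $H^2(X_0,\cO)=0$, so every class in
$H^2(X_0,\mathbb Z)$ comes from a line bundle on $\cX$. Let $D$ be the image in
$X_0$ of a very ample divisor on a projective modification. The base locus of
$|D|$ has dimension at most $1$, so $D|_P$ is nef and big. By
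Kawamata--Viehweg vanishing, we may take $A$ in the class of $K_{X_0}+lD$ for
large $l$.

The sections of $A|_P$ extend to all nearby fibers of the maps $f_t$. For
small $t$, the meromorphic map $X_t\dashrightarrow\mathbb P(f_{t*}A)$ is
therefore generically finite onto its image. This image is projective over the
compact K\"ahler manifold $R_t$, and hence $X_t$ is of class $\cC$ \cite{Fu}.
\end{proof}

\noindent{\bf Remarks.}
\begin{itemize}
\item Let $Y$ be a projective threefold whose maximal rationally connected
quotient has a smooth projective model without rational curves. This is
automatic if the quotient has dimension at most $1$. By Theorem \ref{main} and
Proposition \ref{conv}, some manifold bimeromorphic to $Y$ has arbitrarily
small one-parameter deformations outside class $\cC$ \emph{if and only if} $Y$
is rationally connected. For example, no model of the product of $\CP_2$ with
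an elliptic curve has such deformations.

\item It is natural to expect this equivalence for all projective threefolds,
but we have not proved it. The missing case is stability when the quotient has
dimension $2$ or $3$ and all its smooth models contain rational curves. For
manifolds of general type, stability would follow from the invariance of
plurigenera under small deformations. Koll\'ar \cite{KoD} proves this
invariance for a projective central fiber, and expects it for a Moishezon one.

\item We do not know whether Theorem \ref{main} holds for every rationally
connected manifold of dimension $n\geq4$. The direct analogue of our
construction replaces $B_i$ by a copy of $\CP_{n-2}$. Its normal bundle has no
first cohomology, so it survives every small deformation.
\end{itemize}

\end{document}
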